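\documentclass{amsart}
\usepackage{amssymb}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\Ran{\operatorname{Ran}}
\newcommand\ep{\epsilon}
\newcommand\br[1]{\langle #1\rangle}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Low energy inverse problems with large potentials]
{Low energy inverse problems in many-body scattering with large potentials}
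\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In many collision experiments two bound clusters of particles meet with too
little energy to produce three or more fragments. They may be deflected, they
may be excited, and they may exchange particles. The inverse problem asks what
these processes reveal about the forces between the clusters.

At high energies the Born approximation is accurate, and it leads to the
recovery of the effective interaction between the clusters; see Wang
\cite{Wa}, Enss and Weder \cite{EW} and Novikov \cite{No1}. On a bounded energy
interval $I$ there is no such approximation. For two bodies one can instead
continue Faddeev's exponential solutions \cite{Fa} analytically, and so find
the Fourier transform of the potential in the ball of radius $2\sqrt{\sup I}$.
This method was developed by Novikov and Khenkin \cite{NK}, Weder \cite{We},
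Isozaki \cite{Is} and Novikov \cite{No2}.

Uhlmann and Vasy carried the method over to three bodies in \cite{UV1}, and
sketched the extension to $N$ bodies in \cite{UV2}. They recover the Fourier
transform of the effective interaction in a ball from data below the break-up
energy, provided that the intercluster potentials are small. For the
two-cluster $a$, the assumption in \cite{UV1} is that $\br{w^b}^\mu V_b$ is
uniformly small for $b\ne a$, with $\mu>\dim X_a$. As pointed out there, the
analyticity on which the method rests is in doubt for large potentials. We know
of no later work that removes the smallness assumption.

Here we remove it, for any number of particles, and we lower the decay
exponent to $\mu>2$ in all dimensions. The notation is explained in
Section~\ref{sec:not}. In particular $\Sigma$ is the lowest energy at which
three clusters can separate, so that $\Sigma=0$ for three bodies. For channels
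$\alpha,\alpha'$ of the same two-cluster $a$, the effective interactions are
\[
V_{\alpha\alpha'}=\int_{X^a}I_a\,\psi_\alpha\overline{\psi_{\alpha'}}\,dw^a,
\qquad V_\alpha=V_{\alpha\alpha}.
\]
Our assumption on the Hamiltonian $H$ and the non-empty open interval $I$ is
the following.
\begin{itemize}
\item[(A)] $I\subset(-\infty,\Sigma)$, and there is $\mu>2$ such that, whenever
a two-cluster $a$ has a channel with $\ep_\alpha<\sup I$, we have
$\dim X_a\ge2$ and $\br{w^b}^\mu V_b\in L^\infty$ for every potential $V_b$
occurring in $I_a$.
\end{itemize}
For particles in $\mathbb R^d$, $d\ge2$, with bounded pair potentials that are
$O(|x|^{-\mu})$, $\mu>2$, this holds for every $I\subset(-\infty,\Sigma)$.

\begin{thm}\label{thm:main}
Assume \textup{(A)}. Then the thresholds $\ep_\beta<\sup I$ and the two-cluster
S-matrices $S_{\beta\gamma}(\lambda)$, $\lambda\in I$, determine
$\hat V_\alpha$ in the ball
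\[
\{\zeta\in X_a:\ |\zeta|<2\sqrt{\sup I-\ep_\alpha}\}
\]
for every channel $\alpha$ with $\ep_\alpha<\sup I$.
\end{thm}

No potential is assumed to be known, small or generic. The radius is the
supremum of the momentum transfers in elastic collisions with energy in $I$.
The theorem follows from a more precise one, which uses fewer channels for
smaller balls and also covers the off-diagonal interactions.

\begin{thm}\label{thm:main2}
Let $H_1,H_2$ have the same collision planes and satisfy \textup{(A)}, and let
$E<\sup I$. Suppose that their channels of energy less than $E$ are in a
one-to-one correspondence preserving clusters and energies, and that the
S-matrices between these channels agree for almost every
$\lambda\in I\cap(E,\infty)$.

Let $\alpha,\alpha'$ be two such channels of the same cluster, and put
$R_\alpha=\sqrt{E-\ep_\alpha}$. Then the distributions
$\hat V_{\alpha\alpha'}$ for $H_1$ and $H_2$ agree in
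\begin{equation}\label{eq:shell}
|R_\alpha-R_{\alpha'}|<|\zeta|<R_\alpha+R_{\alpha'},
\end{equation}
and in the whole ball $|\zeta|<2R_\alpha$ if $\ep_\alpha=\ep_{\alpha'}$.
\end{thm}

For three bodies, suppose that $\sup I<0$ and that the $V_b$, $b\ne a$, are
small. Then only $a$ has channels below $\sup I$, and we recover the
conclusions of \cite{UV1} from the same data. The same data also suffice for
repulsive $V_b$ of any size. In general, however, our data include the
rearrangement channels. We do not decide whether these can be omitted, whether
$\mu>1$ is enough, or whether $\hat V_\alpha$ is determined outside the ball.

The rearrangement channels are also the main difficulty. An exponential
solution in the cluster $a$ behaves like $e^{iz\nu\cdot w}$, where $\nu\in X_a$
is a unit vector and $\lambda-z^2$ is a real constant. It forces the growth
rate $(\im z)\nu_b$ along another collision plane $X_b$. If $b$ has deep bound
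states, Faddeev's Green's function on $X_b$ with this growth rate is not
analytic in $z$, and the region where this happens can separate $I$ from
infinity.

We therefore give each cluster its own complex momentum. All of these depend
analytically on $\lambda$, but they remain compatible only for a short time,
after which those of the clusters $b\ne a$ must be reset. We show that the
vanishing of the Green pairing between solutions for $H_1$ and $H_2$ survives
the resetting. The tool is a unique continuation theorem in the complex
momentum at fixed energy. To apply it, we need the pairing on $X_b$ for
solutions whose growth rates do not cancel. This pairing is constructed by
induction, as the primitive of a 1-form that is closed because the scattering
data agree.

The overall passage from real to large complex momenta is that of \cite{UV1}
and its two-body predecessors. We also use the weighted estimates of Agmon
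\cite{Ag} and Combes and Thomas \cite{CT}, and the method of Froese and Herbst
\cite{FH} for improving exponential decay. Formula \eqref{eq:dPi} is a form of
the $\bar\partial$-relation of \cite{BC,NK}.

Section~\ref{sec:not} reduces $H$ to a system on the collision planes, and
Section~\ref{sec:exp} constructs its Green's functions.
Section~\ref{sec:uc} contains the unique continuation theorem.
Section~\ref{sec:cont} carries out the continuation from $I$ to large
$\im\lambda$, and Section~\ref{sec:inv} completes the proofs.

\section{Notation and reduction to the channels}\label{sec:not}

We use the standard many-body framework \cite{DG}. Let $X$ be a Euclidean space
with a finite family of subspaces $X_b$, the collision planes, which is closed
under intersection and contains $\{0\}$ and $X$. Put $X^b=X_b^\perp$, and write
$w=(w_b,w^b)$ accordingly. The Hamiltonian is $H=\Delta+\sum_bV_b(w^b)$, where
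$\Delta\ge0$ and each $V_b$ is real, bounded, and tends to $0$ at infinity in
$X^b$. We call $c$ a two-cluster if $X_c$ is minimal among the non-zero planes.
In that case we set
\[
H^c=\Delta_{X^c}+\sum_{X_b\supset X_c}V_b,\qquad H_c=\Delta_{X_c}+H^c,\qquad
I_c=H-H_c.
\]
If $V_b$ occurs in $I_c$, then $X_b\cap X_c=\{0\}$, so
\begin{equation}\label{eq:trans}
|w|\le C(|w^b|+|w^c|),\qquad \br{w^b}^{-1}\le C\br w^{-1}\br{w^c}.
\end{equation}
Let $\Sigma$ be the minimum over two-clusters of the bottom of the essential
spectrum of $H^c$. A channel $\gamma$ of $c$ consists of an eigenvalue
$\ep_\gamma<\Sigma$ of $H^c$, called its threshold, and an eigenfunction
$\psi_\gamma$ from a fixed orthonormal basis of the eigenspace. These
eigenfunctions decay exponentially \cite{CT}.

Throughout, $\br{u,v}=\int uv$ is bilinear, ${}^t$ denotes the transpose, and
$L^2_s=\br w^{-s}L^2$. The resolvents of $H$ and $H_c$ at $\lambda$ are $R$ and
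$R_c$. A \emph{wave} in the channel $\alpha$ of $a$, at a real energy
$\lambda>\ep_\alpha$, is a function on $X_a$ whose Fourier transform is a
smooth density on the sphere of radius $\sqrt{\lambda-\ep_\alpha}$. Apart from
its free part and explicit normalizations, $S_{\alpha\beta}(\lambda)$ is the
bilinear form
\begin{equation}\label{eq:S}
\br{I_b(1-R(\lambda+i0)I_a)\Psi,\Psi'},\qquad
\Psi=\psi_\alpha\otimes h,\quad\Psi'=\overline{\psi_\beta}\otimes h',
\end{equation}
on waves $h,h'$ in the channels $\alpha$ of $a$ and $\beta$ of $b$; see
\cite[Section 2]{UV1}. We take this as its definition.

For complex $\lambda$, \emph{almost every} will mean outside a set of length
(one-dimensional Hausdorff measure) zero. Let $D$ be a connected, relatively
open subset of the closed upper half-plane. We call a function on $D$ analytic
if it is continuous on $D$ and holomorphic in the interior. We use three
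standard facts. Removing a relatively closed set of length zero leaves $D$
connected. The zeros of a non-zero analytic function have length zero. An
analytic family of operators of the form identity plus compact, if invertible
at one point, is invertible almost everywhere \cite[Section 1.8]{Ya}.

We now work under the assumptions of Theorem~\ref{thm:main2}, at first with one
Hamiltonian. Let $\cC$ be the set of two-clusters with a channel below
$\sup I$; we may assume it is non-empty. Choose $\lambda_1\in I$ with
$\lambda_1>E$. Then replace $I$ by a subinterval whose closure lies in
$(E,\lambda_1)$ and contains no threshold of either Hamiltonian. From now on we
keep only the finitely many channels with $\ep_\gamma<\lambda_1$. Let $\pi_c$
be the projection in $L^2(X)$ onto those of $c$. We always assume
$\re\lambda\in I$ and $\im\lambda\ge0$, and we put
$\kappa(\lambda)=\im\sqrt{\lambda-\lambda_1}>0$.

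For $c\in\cC$ let $W_c=N\,1_{\{|w^c|\le N\}}$. For large $N$,
\[
\tilde H_c=H_c+W_c\ge\lambda_1,\qquad
\tilde H=H+\sum_{c\in\cC}W_c\ge\lambda_1.
\]
Indeed, by Persson's theorem and the IMS formula \cite[Chapter 3]{CFKS}, adding
$N1_{\{|w|\le N\}}$ to a Schr\"odinger operator with bounded potential moves
the bottom of its spectrum to the bottom of its essential spectrum as
$N\to\infty$. Apply this first to each $H^c$. The HVZ theorem then puts the
essential spectrum of $\tilde H$ above $\lambda_1$, and it remains to increase
$N$. Denote the corresponding resolvents by $\tilde R_c$ and $\tilde R$.

\begin{lemma}\label{lem:CT}
Let $\varphi$ be a real function on $X$ with Lipschitz constant at most $\ell$,
where $0<\ell<\kappa(\lambda)$. Then $e^\varphi\tilde Re^{-\varphi}$ and
$e^\varphi\tilde R_ce^{-\varphi}$ are bounded from $L^2$ to $H^1$, locally
uniformly in $(\lambda,\ell)$. The same holds for $R_c(1-\pi_c)$ if $\varphi$
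depends only on $w_c$.
\end{lemma}

\begin{proof}
By truncation we may take $\varphi$ bounded. For $\|u\|=1$ put
\[
p=\br{(\tilde H-\lambda_1)u,\bar u},\qquad
p'=\re\br{\nabla\varphi\cdot Du,\bar u},\qquad p''=\|u\nabla\varphi\|^2,
\]
where $D=-i\nabla$. Testing $\tilde H\ge\lambda_1$ on $e^{it\varphi}u$,
$t\in\mathbb R$, gives $(p')^2\le pp''\le p\ell^2$. The quadratic form of
$e^\varphi(\tilde H-\lambda_1)e^{-\varphi}$ is $p-p''+2ip'$. It therefore lies
in the region $\{\zeta:|\im\sqrt\zeta|\le\ell\}$, which does not contain
$\lambda-\lambda_1$. This gives the $L^2$ bound, and the real part of the form
gives the $H^1$ bound. The other cases are identical.
\end{proof}

Powers of $\br w$ and $\br{w^c}$ may be included in the weight, since they are
comparable to exponentials of functions with arbitrarily small Lipschitz
constant.

Let $Z_c$ be multiplication by $W_c^{1/2}$. We regard $Z_cu$ as a function on
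$X_c$ with values in $\cF_c=L^2(\{|w^c|\le N\})$. With $Z=(Z_c)_{c\in\cC}$, put
\[
\cB=1-Z\tilde RZ^*,\qquad \cB_c=1-Z_c\tilde R_cZ_c^*,\qquad
\cU=\cB-\bigoplus_c\cB_c .
\]
Define block diagonal operators $J$ and $A$ by
\[
J_c(h_\gamma)_\gamma=Z_c\sum_\gamma\psi_\gamma\otimes h_\gamma,\qquad
A_c=1+Z_cR_c(1-\pi_c)Z_c^*.
\]
The reduced system acts on families $u=(u_c)$. Each $u_c$ is a function on
$X_c$ with one scalar component for each channel of $c$, and one component in
$\cF_c$. The system is $L_0+\cV$, where
\[
L_0=\begin{pmatrix}\bigoplus_\gamma(\Delta+\ep_\gamma-\lambda)&0\\0&1
\end{pmatrix},\qquad
\cV=\begin{pmatrix}J^*\\A\end{pmatrix}\cU\begin{pmatrix}J&1\end{pmatrix}.
\]
A function on $X$ acts on $u_c$ through its restriction to $X_c$. Fix $s$ with
$1<s<\min(\mu/2,3/2)$.

\begin{cor}\label{cor:V}
For $\varphi$ as in Lemma~\ref{lem:CT}, the operator
$e^\varphi\cV e^{-\varphi}$ is bounded from $L^2_{-\mu/2}$ to $L^2_{\mu/2}$,
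locally uniformly in $(\lambda,\ell)$, and is analytic in $\lambda$. It is
compact from $L^2_{-s}$ to $L^2_s$. The same is true of $\cU$.
\end{cor}

\begin{proof}
We have $\cU_{cc}=Z_c\tilde R(\tilde H-\tilde H_c)\tilde R_cZ_c^*$, and
$\cU_{bc}=-Z_b\tilde RZ_c^*$ for $b\ne c$. By \eqref{eq:trans}, both
$\tilde H-\tilde H_c$ and $W_b^{1/2}$ are $O(\br w^{-\mu}\br{w^c}^\mu)$. Now
apply Lemma~\ref{lem:CT} and Rellich's theorem.
\end{proof}

To compare $H_1$ and $H_2$, we identify their channels below $E$. We adjoin to
each system all remaining components of the other one, extending its potential
by zero. Then $L_0$ is common to both. We write $\cV_1,\cV_2$ for the two
potentials and $Q=\cV_1-\cV_2$.

\section{Exponential solutions for large potentials}\label{sec:exp}

We parametrize the complex momenta of the cluster $c$ by the open unit ball
$\Theta_c\subset X_c$. A point $\sigma=|\sigma|\nu$ has a direction $\nu$ and a
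\emph{level} $E_\sigma$. Here $|\sigma|\mapsto E_\sigma$ is a fixed increasing
homeomorphism from $[0,1)$ to $[-\infty,E)$, smooth on $(0,1)$. We choose it
with positive derivative except at the thresholds, which it crosses to third
order. Then the functions
$r_\gamma=(E_\sigma-\ep_\gamma)_+^{1/2}$ are $C^1$ in $\sigma$. Put
\[
z=\sqrt{\lambda-E_\sigma},\qquad \eta=\eta(\lambda,\sigma)=(\im z)\nu,
\]
with $\re z>0$, and $\eta(\lambda,0)=0$. Thus $\eta=0$ for real $\lambda$, and
$|\eta|\le\im\sqrt{\lambda-E}<\kappa(\lambda)$ always. We call $\sigma$
\emph{subcritical} if $E_\sigma$ is less than all thresholds of $c$. Let
\[
\cX_\eta=e^{-\eta\cdot w}L^2_{-s},\qquad \cY_\eta=e^{-\eta\cdot w}L^2_s.
\]

Faddeev's Green's function $G^0=G^0(\lambda,\sigma)$ for $L_0$ is the identity
on the $\cF_c$ component. In the channel $\gamma$ it is
$(\Delta+\ep_\gamma-\lambda)^{-1}-\Pi$, with the outgoing resolvent for real
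$\lambda$. Here, with $m=\dim X_c$ and $r=r_\gamma$, $\Pi$ is convolution with
\[
\Pi(w)=\frac{i}{2(2\pi)^{m-1}}\int_{\xi\perp\nu,\ |\xi|<r}
e^{i(q\nu+\xi)\cdot w}\,\frac{d\xi}{q},\qquad
q=\sqrt{\lambda-\ep_\gamma-|\xi|^2}.
\]
Note that $L_0\Pi=0$, and that $\Pi=0$ unless $\ep_\gamma<E_\sigma$. The kernel
is analytic in $\lambda$ and $C^1$ in $\sigma$. Its differential in $\sigma$ is
\begin{equation}\label{eq:dPi}
d\Pi(w)=\frac{i\,r^{m-2}}{2(2\pi)^{m-1}}\int_{\omega\perp\nu,\ |\omega|=1}
e^{i(z\nu+r\omega)\cdot w}\Big(\frac{dr}{z}+\omega\cdot d\nu\Big)\,d\omega.
\end{equation}
To obtain the second term, rotate $\nu$ with velocity $\dot\nu$. Then
$q\nu+\xi$ has velocity
$q\dot\nu-(\xi\cdot\dot\nu)\nu=q\,(\dot\nu\cdot\partial_\xi)(q\nu+\xi)$, and
the divergence theorem applies.

\begin{lemma}\label{lem:G0}
The operator $G^0:\cY_\eta\to\cX_\eta$ is bounded, uniformly for $\lambda$
bounded and $\sigma\in\Theta_c$. Its channel components have norm at most
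$C(\im\lambda)^{-1/2}$. Both statements also hold with $s$ replaced by $3/4$.
The operator $dG^0:\cY_\eta\to\cX_\eta$ is locally uniformly bounded.
\end{lemma}

\begin{proof}
Let $\im\lambda>0$, write $w=t\nu+y$ with $y\perp\nu$, and take the Fourier
transform in $y$. The kernel of $G^0$ becomes
$\frac i{2q}(e^{iq|t|}-1_{\{|\xi|<r\}}e^{iqt})$, with $\im q>0$. We have
$\im q<\im z$ exactly when $|\xi|<r$. Hence the product of this kernel with
$e^{t\im z}$ is bounded by $|q|^{-1}\le(\im\lambda)^{-1/2}$, which proves the
second statement.

This product also decays exponentially in $t$ for almost all $\xi$. So
$e^{\eta\cdot w}G^0e^{-\eta\cdot w}$ is the Fourier multiplier $1/p$, where
$p=(\xi+i\eta)^2-k^2$, $\xi\in X_c$, and $k^2=\lambda-\ep_\gamma$. As in
\cite{Ag}, we reduce to one variable, using
\[
\frac{k^2}p=\frac14\sum_l\partial_lp\,\frac{\partial_lp}p-1.
\]
As a function of $\xi_l$, $\partial_lp/p$ is a sum of two terms
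$(\xi_l-\zeta)^{-1}$, and each has inverse Fourier transform bounded by $1$.
Thus $\partial_lp/p$ defines a uniformly bounded map
$L^2_{3/4}\to L^2_{-3/4}$. Since $k$ stays away from $0$, this handles $1/p$
after a smooth cutoff to bounded $\xi$. For large $\xi$, $1/p$ is bounded. The
estimate passes to real $\lambda$ by continuity on compactly supported
functions.

The last statement follows from \eqref{eq:dPi} and the trace theorem for
spheres of codimension two, since $s>1$.
\end{proof}

Given one parameter $\sigma_c$ for each cluster, we also write $G^0$ for the
direct sum of these operators. Suppose that the $\eta(\lambda,\sigma_c)$ are
the components $\eta_c$ of a single $\eta\in X$ with $|\eta|<\kappa(\lambda)$.
Put $T=\cV(1+G^0\cV)^{-1}$ when the inverse exists on $\cX_\eta$. For the two
Hamiltonians the resolvent identity gives
\begin{equation}\label{eq:Green}
\br{(T_1-T_2)h,h'}
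=\br{Q(1+G^0\cV_1)^{-1}h,\ (1+(G^0)^t\cV_2^t)^{-1}h'}.
\end{equation}

We next express $T$ in terms of $H$. Let $\Gamma_c$ be the operator on $X$
which is $R_c$ on $\Ran(1-\pi_c)$ and $G^0$ in each channel of $c$. Put
$\cG_c=1+Z_c\Gamma_cZ_c^*$ and $\cG=\bigoplus\cG_c$. From
$(H_c-\lambda)\Gamma_c=1$ we get $\cB_c\cG_c=1$.

Let $h\in\cX_\eta$ and $h'\in\cX_{-\eta}$ solve $L_0h=L_0h'=0$ in channels
$\alpha$ of $a$ and $\beta$ of $b$, and suppose $\eta\in X_a\cap X_b$. With
$\Psi,\Psi'$ as in \eqref{eq:S}, we have $\tilde R_aW_a\Psi=\Psi$, so
$\cB_aJh=0$. If $(1+G^0\cV)\mathbf u=h$ with $\mathbf u\in\cX_\eta$, then
$\phi=(J\ \ 1)\mathbf u$ satisfies
\begin{equation}\label{eq:phi}
\phi+\cG\cU\phi=Jh,\qquad\text{hence}\qquad\cB\phi=0.
\end{equation}
Therefore $u=\tilde RZ^*\phi$ satisfies $Zu=\phi$ and $(H-\lambda)u=0$. Using
also $\tilde R_bW_b\Psi'=\Psi'$, we find
\begin{equation}\label{eq:dict}
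(\cU\phi)_b=-\cB_bZ_bu=Z_b\tilde R_bI_bu,\qquad
\br{\cV\mathbf u,h'}=\br{I_bu,\Psi'}.
\end{equation}

The next proposition is the only place where the scattering data are used. In
it, $R^0=G^0(\lambda,0)$ is the outgoing resolvent of $L_0$.

\begin{prop}\label{prop:real}
The following holds for almost every $\lambda\in I$. Let $u=R^0f+h$ and
$v=R^0f'+h'$, where $f,f'\in L^2_s$, and where $h,h'\in L^2_{-s}$ are
annihilated by $L_0$ and have components only in channels below $E$. If
$(L_0+\cV_1)u=0$ and $(L_0+\cV_2^t)v=0$, then $\br{Qu,v}=0$.
\end{prop}

\begin{proof}
Take all $\sigma_c=0$. For $\im\lambda>0$ the operator $1+\cG\cU=\cG\cB$ is
invertible on $L^2_{-s}$, since $\cB^{-1}=1+ZRZ^*$. So it is invertible for
almost every real $\lambda$, and then $1+R^0\cV$ is invertible too. At these
energies $R(\lambda+i0):L^2_s\to L^2_{-s}$ exists, by the identities
\[
\cB^{-1}=(1+\cG\cU)^{-1}\cG,\qquad ZR=\cB^{-1}Z\tilde R,\qquad
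R=\tilde R+\tilde RZ^*ZR.
\]

Suppose first that $h,h'$ are waves. Write $Z\Psi=Jh+\phi_1$, where
$\phi_1=(Z_c\Psi)_{c\ne a}$ lies in $L^2_s$ by \eqref{eq:trans}. Since
$I_a\Psi=(H-\lambda)\Psi$, we have
$Z\tilde RI_a\Psi=\cB Z\Psi=\cU Jh+\cB\phi_1$. Hence
\[
Z(\Psi-RI_a\Psi)=Jh-\cB^{-1}\cU Jh=(1+\cG\cU)^{-1}Jh .
\]
Thus $\Psi-RI_a\Psi$ is the function $\tilde RZ^*\phi$ associated with
\eqref{eq:phi}. By \eqref{eq:dict}, $\br{Th,h'}$ equals \eqref{eq:S}.

Consequently $\br{(T_1-T_2)h,h'}=0$ for waves in channels below $E$. Averaging
over small rotations approximates general $h,h'$ in $L^2_{-s}$ by sums of
waves. The equations for $u,v$ give $(1+R^0\cV_1)u=h$ and
$(1+R^0\cV_2^t)v=h'$, so \eqref{eq:Green} completes the proof.
\end{proof}

For $0\ne\sigma\in\Theta_a$ we define the \emph{companion}
$\theta(\lambda,\sigma)=(\theta_b)_{b\ne a}$ as follows. If $\nu_b=0$, let
$\theta_b=0$. Otherwise let $\theta_b\in\Theta_b$ have direction
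$\nu_b/|\nu_b|$ and level
\begin{equation}\label{eq:comp}
E_{\theta_b}=E_\sigma-(1-|\nu_b|^2)
\Big(\frac{(\re z)^2}{|\nu_b|^2}+(\im z)^2\Big).
\end{equation}
Then $\sqrt{\lambda-E_{\theta_b}}=|\nu_b|^{-1}\re z+i|\nu_b|\im z$. Hence
$\eta(\lambda,\theta_b)$ is the $X_b$ component of $\eta(\lambda,\sigma)$. The
companion is continuous in $(\lambda,\sigma)$. Since $|\nu_b|$ stays away from
$1$ and $(\re z)^2\ge\inf I-E$, there is a constant $d_0>0$ with
\begin{equation}\label{eq:gap}
E_{\theta_b}\le E_\sigma-d_0.
\end{equation}
Moreover, if $\nu_b\ne0$, then $E_{\theta_b}$ decreases strictly to $-\infty$
as $\lambda$ moves up a vertical line.

If $\ep_\alpha,\ep_{\alpha'}<E_\sigma$, the \emph{exponential waves} in the
channels $\alpha,\alpha'$ of $a$ are
\begin{equation}\label{eq:waves}
h=e^{iz\nu\cdot w}h_0,\qquad h'=e^{-iz\nu\cdot w}h_0',\qquad
h_0=\int e^{ir_\alpha\omega\cdot w}g(\omega)\,d\omega.
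\end{equation}
Here $g$ is smooth on the unit sphere of $\nu^\perp\subset X_a$, and $h_0'$ is
defined in the same way from $r_{\alpha'}$ and $g'$.

\begin{prop}\label{prop:large}
There is $\tau_1>0$ with the following property. Let $\im\lambda>\tau_1$, let
$\sigma\in\Theta_a$ not be subcritical, and give the other clusters the
parameters $\theta(\lambda,\sigma)$. Then these are subcritical and
$1+G^0\cV$ is invertible on $\cX_\eta$. For exponential waves, $\br{Th,h'}$ is
analytic in $\lambda$, and
\[
\lim_{\im\lambda\to\infty}\br{Th,h'}=\int_{X_a}V_{\alpha\alpha'}h_0h_0'.
\]
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:comp}. Put $\tau=\im\lambda$, and
let $\varpi=\sum\br{w^b}^{-\mu/2}$, summed over the potentials in $I_a$. Then
$|I_a|\le C\varpi^2$ and $\varpi\le C\br w^{-s}\br{w^a}^s$. We claim that,
uniformly in the other parameters,
\begin{equation}\label{eq:small}
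\|\varpi e^{-iz\nu\cdot w}\Gamma_ae^{iz\nu\cdot w}\varpi\|_{L^2\to L^2}\to0
\qquad(\tau\to\infty).
\end{equation}
For $\Gamma_a\pi_a$ this is Lemma~\ref{lem:G0}. On $\Ran(1-\pi_a)$ the
conjugated operator is $(H_a-E_\sigma+2zD_\nu)^{-1}$, where
$D_\nu=\nu\cdot D$. There $H_a-E_\sigma\ge\lambda_1-E$, and $H_a$ commutes with
$D_\nu$. Since $z\sim\sqrt{i\tau}$, the spectral theorem shows that the inverse
is $O(1)$, and is $O(\tau^{-1/4})$ where $|D_\nu|>\tau^{-1/4}$. The integrals
of $\varpi^2$ over lines parallel to $\nu$ are uniformly bounded, so
$\|\varpi1_{\{|D_\nu|\le\tau^{-1/4}\}}\|\le C\tau^{-1/8}$. This proves
\eqref{eq:small}.

Let $(1+G^0\cV)\mathbf u=h$, where $h=0$ is allowed, and let $\phi,u$ be as in
\eqref{eq:phi}. For $b\ne a$ we have $\phi_b\in e^{-\eta\cdot w}L^2$, because
$\theta_b$ is subcritical. Lemma~\ref{lem:CT} then gives
$\varpi e^{\eta\cdot w}u\in L^2$. By \eqref{eq:phi}, \eqref{eq:dict} and the
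identity $(1+\Gamma_aW_a)\tilde R_a=\Gamma_a$, the function
$u-\Psi+\Gamma_aI_au$ is annihilated by $Z_a$. It is also annihilated by
$H_a-\lambda$, hence by the invertible operator $\tilde H_a-\lambda$. Thus
\[
u=\Psi-\Gamma_aI_au.
\]
By \eqref{eq:small}, $u$ is given by a Neumann series for large $\tau$. If
$h=0$ we get $u=0$, then $\phi=0$, and so $\mathbf u=0$. The Fredholm
alternative gives invertibility. The remaining assertions follow by inserting
the series in $\br{Th,h'}=\br{I_au,\Psi'}$.
\end{proof}

Take $\tau_1$ valid for both Hamiltonians. It remains to cross the region
\[
\Lambda=\{\lambda:\ \re\lambda\in I,\ 0\le\im\lambda<\tau_1+1\}.
\]
We split $\cV=\cV'+K$, where
$\cV'=\bigoplus_c1_{\{|w|>N'\}}\cV_{cc}1_{\{|w|>N'\}}$. Choose $N'$ so large
that $G^0\cV'$ has norm at most $1/2$ on $\cX_\eta$, and $\cV'G^0$ has norm at
most $1/2$ on $\cY_\eta$. We require this for all $\lambda\in\Lambda$ and all
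$\sigma$, and also with $s$ replaced by $3/4$. On each cluster, $M=L_0+\cV'$
then has the Green's function
\[
G=G(\sigma)=G^0(1+\cV'G^0)^{-1}:\cY_\eta\to\cX_\eta.
\]
We have $MG=1$, and $GM=1$ on test functions.

The remainder $K$ is large, but it gains exponential decay. Namely, there is
$\delta_0>0$ such that
\begin{equation}\label{eq:K}
K:e^{-\eta\cdot w+\delta_0|w|}L^2\to e^{-\eta\cdot w-\delta_0|w|}L^2
\end{equation}
is compact and uniformly bounded for $\lambda\in\Lambda$ and $\eta\in X$ with
$|\eta|\le\im\sqrt{\lambda-E}$. For the diagonal blocks, use
Corollary~\ref{cor:V} with $\varphi=\eta\cdot w\pm\delta_0|w|$. For $\cV_{bc}$,
$b\ne c$, use $\varphi=\eta\cdot w+C\delta_0(|w^c|-|w^b|)$ and
\eqref{eq:trans}.

Let $M_1,K_1,G_1$ be these operators for $H_1$, and let $M_2,K_2,G_2$ be the
\emph{transposes} of those for $H_2$. Put $P_j=M_j+K_j$. Since
$G^0(\sigma)^t=G^0(-\sigma)$, the cases $j=1,2$ differ only in the sign of
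$\eta$. For $0<\delta\le\delta_0/4$, and for parameters with
$|\eta(\lambda,\sigma)-\eta^0|<\delta/2$, we use the source spaces
\begin{equation}\label{eq:D}
\cD_1=e^{-\eta^0\cdot w-\delta|w|}L^2,\qquad
\cD_2=e^{\eta^0\cdot w-\delta|w|}L^2
\end{equation}
of \emph{centre} $\eta^0$ and \emph{width} $\delta$.

All regularity statements below follow by \emph{truncation}. Since $s<\mu/2$,
cutting off $\cV'$ or $Q_{cc}$ on both sides to $|w|<n$ changes it by $o(1)$ as
a map $\cX_\eta\to\cY_\eta$, uniformly in the parameters. Between compactly
supported cutoffs, $G^0$ is analytic in $\lambda$ and $C^1$ in $\sigma$. By
Lemma~\ref{lem:G0} we can let $n\to\infty$. Thus $G_1$ is analytic in $\lambda$
and $C^1$ in $\sigma$ as a map $\cD_1\to\cD_2^*$, with
\begin{equation}\label{eq:dG}
dG=(1+G^0\cV')^{-1}\,dG^0\,(1+\cV'G^0)^{-1}:\cY_\eta\to\cX_\eta.
\end{equation}
In the same way, $\br{Q_{cc}G_1(\sigma)f,G_2(\sigma)f'}$ obeys the product rule
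in $\sigma$. It is jointly continuous and analytic in $\lambda$, and this
remains so when either Green's function, or both, is replaced by a first
derivative.

\section{Unique continuation in the complex momentum}\label{sec:uc}

In this section we fix a cluster $c$ and $\lambda\in\Lambda$ with
$\im\lambda>0$. We take $j=1$ and drop it from the notation. A \emph{box} in
$\Theta_c$ is the product of an open interval of levels and a small open
spherical cap of directions, or a ball of subcritical points centred at $0$. We
write $\sigma\preceq\sigma'$ if every threshold of $c$ that is at most
$E_\sigma$ is also at most $E_{\sigma'}$. For fixed $\sigma'$ this is an open
condition on $\sigma$.

\begin{Def}
Let $U$ be a box on which $|\eta-\eta^0|<\delta/2$. A map $x:U\to\cD^*$ is
\emph{coherent} if $x(\sigma)f$ is $C^1$ for every $f\in\cD$ and
\[
|dx(\sigma)f|\le C\|dG(\sigma)f\|_{\cX_\eta},
\]
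with $C$ independent of $f$ and locally bounded in $\sigma$.
\end{Def}

Constant maps are coherent, and so is $x(\sigma)f=\br{G(\sigma)f,f'}$ for
$f'\in\cD_2$.

\begin{prop}\label{prop:uc}
If a coherent map on $U$ vanishes near $\sigma_1$, then it vanishes at every
$\sigma\in U$ with $\sigma\preceq\sigma_1$.
\end{prop}

\begin{proof}
Regard $x$ as a function of $\eta$, and $x(\eta)$ as a function on $X_c$. The
threshold spheres $|\eta|=\im\sqrt{\lambda-\ep_\gamma}$ cut $U$ into connected
layers, and $x$ is constant on the subcritical layer. We show that vanishing
spreads through each layer, and passes from a layer to the next inner one.

\emph{Step 1: reduction to the decay of one function.}
By coherence and \eqref{eq:dG}, $dx(\sigma)$ is locally bounded in
$e^{\eta\cdot w}L^2_{-s}$. Since $(dG)M=0$ on test functions, $M^tdx=0$, and so
$M^tx=0$ on $U$. By ellipticity the bound on $dx$ also holds for two
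$w$-derivatives of its channel components.

Take a closed ball in $U$, with centre $\eta_0$ and radius $r_0$, not
containing $0$. Let $O$ be the concentric open ball of radius $r_0/4$. Choose
unit vectors $\omega_k$ and a finite smooth partition of unity $\chi_k$ on
$X_c$, with bounded derivatives, such that $\omega_k\cdot w\ge|w|/2-C$ on the
support of $\chi_k$. Put $\eta^k=\eta_0-r_0\omega_k$ and
\[
v=-\sum_k\chi_k\,x(\eta^k),\qquad\text{so that}\qquad
x(\eta)+v=\sum_k\chi_k\int_{\eta^k}^\eta dx.
\]
For $\eta\in O$ we integrate along $\eta_t=\eta+t(\eta^k-\eta)$, $0\le t\le1$.
This path has finite length in $\Theta_c$, since $|\eta_t|$ is piecewise
monotone. On the support of $\chi_k$,
\[
e^{(\eta_t-\eta)\cdot w}\le Ce^{-tr_0|w|/4}.
\]
Hence $x(\eta)+v\in e^{\eta\cdot w}L^2_{-s}$, together with two derivatives of
the channel components. Applying $M^t$, and using that $O$ is open, we get
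\begin{equation}\label{eq:Mv}
M^tv\in e^{\eta\cdot w}L^2\qquad\text{for all }\eta\in O.
\end{equation}
We also have the following two implications.
\begin{enumerate}
\item If $x=0$ on $O'\subset O$, then $v\in e^{\eta\cdot w}L^2$ for $\eta$ in
the interior of the convex hull of $O'$.
\item If $\eta\in O$ lies on no threshold sphere and
$v\in e^{\eta\cdot w}L^2$, then $x(\eta)=0$.
\end{enumerate}
The first holds because $v\in e^{\eta'\cdot w}L^2_{-s}$ for all $\eta'\in O'$.

For the second, the path is Lipschitz in $\Theta_c$ near $t=0$, and
$\br w^{s-3/4}e^{-tr_0|w|/4}\le Ct^{3/4-s}$ is integrable in $t$. So
$x(\eta)+v$, and hence $x(\eta)$, lies in $e^{\eta\cdot w}L^2_{-3/4}$. Then
$x_0=(1+(\cV'G^0)^t)x(\eta)$ lies in the same space and solves $L_0x_0=0$. In
each channel the Fourier transform of $e^{-\eta\cdot w}x_0$ belongs to
$H^{-3/4}$ and is supported in a sphere of codimension two, so it vanishes.
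Thus $x_0=0$, and $x(\eta)=0$ by the choice of $N'$.

\emph{Step 2: crossing a threshold sphere inwards.}
Let $\eta_0$ lie on such a sphere, and suppose that $x=0$ on the part of $O$
outside it. As $\dim X_c\ge2$, the convex hull of that part contains $\eta_0$
in its interior. By (i), (ii) and continuity, $x=0$ near $\eta_0$.

\emph{Step 3: propagation within a layer.}
Let $\eta_0$ be a point of a layer in the closure of the interior of
$\{x=0\}$. Take $r_0$ so small that the closed ball meets no threshold sphere.
Choose $\eta_1$ with $|\eta_1-\eta_0|<r_0/8$ near which $x=0$. Let $r^*$ be the
supremum of the $r$ for which $v\in e^{\eta_1\cdot w-r|w|}L^2$. By (i),
$r^*>0$. By (ii), it suffices to prove $r^*\ge r_0/8$.

Suppose not. For small $\varepsilon>0$ with $r^*+\varepsilon<r_0/8$, and for
$0<t\le1$, put
\[
\varphi=-\eta_1\cdot w+(r^*-\varepsilon)\br w
+\frac{2\varepsilon\br w}{1+t\br w}.
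\]
Then $e^\varphi v\in L^2$ and $-\nabla\varphi\in O$. With
$k^2=\lambda-\ep_\gamma$, write
$P_\varphi=e^\varphi(\Delta-k^2)e^{-\varphi}=A_1+iA_2$, where $A_1,A_2$ are
symmetric. The form $\|P_\varphi u\|^2$ dominates the form of
\[
A_1\br w^{-1}A_1+A_2\br w^{-1}A_2+i[A_1,A_2].
\]
Put $\rho=\xi+i\nabla\varphi$, and let $\rho_\perp$ be its component orthogonal
to $w$. Modulo $O(\br w^{-2}\br\xi^3)$, the symbol of this operator is
\[
\frac{|\rho^2-k^2|^2}{\br w}+4\varphi''(\rho,\bar\rho)\ \ge\
\frac{|\rho^2-k^2|^2+4r^*|\rho_\perp|^2-C\varepsilon|\rho|^2}{\br w}.
\]
If $\rho^2=k^2$ and $\rho_\perp=0$, then $\rho=\pm kw/|w|$. This would put
$-\nabla\varphi$ on a threshold sphere, and $\overline O$ meets none. By
compactness, the right side is therefore at least $c\br w^{-1}\br\xi^4$ when
$\varepsilon$ is small. All symbol estimates are uniform in $t$. G\aa rding's
inequality in the scattering calculus \cite{Me}, followed by the elliptic
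estimate for $P_\varphi$, gives
\[
\|\br w^{-1/2}u\|\le C\|P_\varphi u\|+C\|\br w^{-1}u\|,\qquad u\in H^2,
\]
uniformly in $t$.

Apply this to the channel components of $e^\varphi v$, which lie in $H^2$ by
ellipticity. On the $\cF_c$ component $L_0=1$, and the corresponding estimate
is trivial. Since $L_0=M^t-(\cV')^t$, Corollary~\ref{cor:V} yields
\[
\|\br w^{-1/2}e^\varphi v\|\le C\|e^\varphi M^tv\|+C\|\br w^{-1}e^\varphi v\|.
\]
The first term on the right is bounded as $t\to0$, by \eqref{eq:Mv}. The second
is absorbed by the left side outside a fixed compact set. Letting $t\to0$, we
get $v\in e^{\eta_1\cdot w-r|w|}L^2$ for all $r<r^*+\varepsilon$, a
contradiction.
\end{proof}

\section{From the S-matrix to the exponential solutions}\label{sec:cont}

The integral $\br{Q_{cc}G_1(\sigma)f,G_2(\sigma')f'}$ converges if
$\sigma=\sigma'$ or if $\lambda$ is real. Otherwise its integrand may grow
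exponentially. The following notion replaces it. By a \emph{disc} we mean the
intersection of an open disc with $\Lambda$.

\begin{Def}\label{def:pair}
Let $D$ be a disc and $U\subset\Theta_c$ a box, with
$|\eta-\eta^0|<\delta/2$ on $D\times U$. A \emph{pairing} of width $\delta$ on
$D\times U$ is a locally bounded family $B(\lambda,\sigma,\sigma')$ of bilinear
forms on $\cD_1\times\cD_2$ with the following properties.
\begin{enumerate}
\item For fixed $f,f'$, it is continuous on $D\times U\times U$ and analytic in
$\lambda$.
\item For $\im\lambda>0$ and fixed $\sigma',f'$, it is coherent in $\sigma$ as
a functional of $f$. The same holds with the two sides interchanged.
\item It equals $\br{Q_{cc}G_1(\sigma)f,G_2(\sigma')f'}$ if $\sigma=\sigma'$ or
if $\lambda$ is real.
\end{enumerate}
Two pairings are \emph{compatible} if they agree, for compactly supported
$f,f'$, near every point $(\lambda,\sigma,\sigma)$ at which both are defined.
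\end{Def}

\begin{prop}\label{prop:pair}
For each cluster $c$ and each $0<\delta\le\delta_0/4$ there is a family of
mutually compatible pairings of width $\delta$ such that, for every
$\sigma\in\Theta_c$, their domains contain $(\lambda,\sigma)$ for almost every
$\lambda\in\Lambda$.
\end{prop}

The proof is by induction on the level, and takes up most of this section. On a
subcritical box $G_j$ does not depend on $\sigma$. There the formula in (iii)
defines a pairing, and by (ii) it is the only one. This starts the induction.

Assume that the proposition holds, for all clusters and all widths, over the
parameters of level less than $E'$. We prove it, for a cluster $a$ and a width
$\delta$, over those of level less than $E'+d_0$. Finitely many such steps reach
$E$. Below, $\sigma_0\in\Theta_a$ is not subcritical and has level less than
$E'+d_0$. By \eqref{eq:gap} its companions have levels less than $E'$.

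A \emph{chart} at $(\lambda_0,\sigma_0)$ is a neighbourhood
$D\times U\times U'$ of $(\lambda_0,\sigma_0,\theta^0)$, where
$\theta^0=\theta(\lambda_0,\sigma_0)$. Here $D$ is a disc, $U$ is a box, and
$U'=\prod_{b\ne a}U_b$ is a product of boxes. We require that all the vectors
$\eta$ that occur lie within $\delta/2$ of the corresponding components of
$\eta^0=\eta(\lambda_0,\sigma_0)$. We also require that the levels in $U_b$ be
less than $E'$, and include no threshold except possibly the level of
$\theta_b^0$.

We extend $\preceq$ to $U'$ componentwise. Let $\lambda$ be close to
$\lambda_0$ on the same vertical line. The monotonicity of \eqref{eq:comp}
gives, for all $\theta\in U'$,
\begin{equation}\label{eq:mono}
\begin{aligned}
\theta(\lambda,\sigma_0)&\preceq\theta&&\text{if }\im\lambda>\im\lambda_0,\\
\theta&\preceq\theta(\lambda,\sigma_0)&&\text{if }\im\lambda<\im\lambda_0.
\end{aligned}
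\end{equation}

In a chart, an \emph{expression} at $\sigma\in U$, for $j=1$ or $2$, is a
formal finite sum
\begin{equation}\label{eq:expr}
u=G_j(\sigma)f_0+\sum_l\partial_lG_j(\sigma)g_l+\sum_{i\ge1}G_j(\sigma_i)f_i
\end{equation}
with sources $f_i,g_l$ in $\cD_j$. The first two terms belong to the cluster
$a$, and $\partial_l$ are the partial derivatives in $\sigma$. The remaining
terms belong to clusters $b_i\ne a$, and the points $\sigma_i\in U_{b_i}$ are
called the \emph{nodes}. An expression defines a function, and by \eqref{eq:K},
\[
P_ju=\sum_{i\ge0}f_i+K_ju\in\cD_j.
\]
We call $u$ a \emph{solution} if $P_ju=0$.

For a single choice $\theta\in U'$, the operator $1+K_jG_j(\sigma,\theta)$
might fail to be invertible on all of $D$. We avoid this by using several
choices at once. Let $\theta^1,\dots,\theta^n\in U'$, let $Y_1=1$, and let
$Y_2,\dots,Y_n$ be finite rank operators with compactly supported kernels. The
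operator
\[
\Omega=\sum_i(1+K_jG_j(\sigma,\theta^i))Y_i
\]
on $\cD_j$ is the identity plus a compact operator. It is analytic in $\lambda$
and $C^1$ in $\sigma$. Where it is invertible,
\[
\cR_j(\sigma)=\sum_iG_j(\sigma,\theta^i)Y_i\,\Omega^{-1}
\]
maps sources to expressions, and $P_j\cR_j=1$. We call $\cR_j$ a \emph{right
inverse}. If it exists at $(\lambda,\sigma)$, then it exists nearby, and also
for the same $\sigma$ and almost every $\lambda\in D$.

Let $U''\subset U'$ be a non-empty open product set. A right inverse with nodes
in $U''$ exists at $(\lambda,\sigma)$ if and only if the space
\[
\cN_j(\lambda,\sigma,U'')=\{\psi\in\cD_j^*:\
\psi+G_j(\sigma,\theta)^tK_j^t\psi=0\ \text{for all }\theta\in U''\}
\]
is zero. Indeed, $\cN_j$ annihilates the range of every $\Omega$. Conversely,
$1+K_jG_j(\sigma,\theta^1)$ is Fredholm of index zero. If $\cN_j=0$, the ranges
of finitely many of the operators $1+K_jG_j(\sigma,\theta^i)$ span its
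cokernel. We choose the $Y_i$ so that the terms with $i\ge2$ map its kernel
isomorphically onto its cokernel and vanish on a complement of the kernel. A
small perturbation makes their kernels compactly supported.

The centre of the source spaces is immaterial when charts are compared. Near a
point common to two charts, the space \eqref{eq:D} of width $3\delta$ centred
at that point is dense in both source spaces. By \eqref{eq:K}, $\Omega-1$ maps
into it. So the right inverses are the same in both charts, and the identities
below can be checked on this common subspace.

\begin{lemma}\label{lem:inv}
For each $\lambda_0\in\Lambda$ there is a chart at $(\lambda_0,\sigma_0)$ with
the following property. For all $\sigma\in U$, all non-empty open products
$U''\subset U'$, and $j=1,2$, some right inverse with nodes in $U''$ exists for
almost every $\lambda\in D$.
\end{lemma}

\begin{proof}
Take any chart. Suppose that $\cN_j(\lambda,\sigma_0,U''_0)=0$ for some
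non-real $\lambda\in D$ and some open product $U_0''$ of $\preceq$-minimal
points of $U'$. This remains true for $\sigma$ near $\sigma_0$, since a right
inverse persists. For each $\psi$ and $b\ne a$, the map
\[
\theta_b\mapsto\psi_b+G_j(\theta_b)^t(K_j^t\psi)_b
\]
is coherent. Proposition~\ref{prop:uc} gives
$\cN_j(\lambda,\sigma,U'')\subset\cN_j(\lambda,\sigma,U_0'')=0$ for every
$U''$. So the chart has the required property after $U$ is shrunk.

By Proposition~\ref{prop:large} and the factorization
$1+\cV G^0=(1+KG)(1+\cV'G^0)$, together with its analogue for the transposes,
this applies when $\im\lambda_0>\tau_1$. By the first line of \eqref{eq:mono},
it also applies if the lemma is known at the points just above $\lambda_0$. The
set of $\lambda_0$ for which the lemma holds is open, since the property passes
to smaller charts. Descending each vertical line, we reach all of $\Lambda$.
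\end{proof}

From now on all charts have this property. A \emph{cell} in a chart is a
product $D_1\times U_1'\subset D\times U'$ of a disc and boxes, together with a
pairing $B_b$ defined on its $b$-th factor for each $b\ne a$. These pairings
are taken from the families of width $\delta/3$ given by the induction
hypothesis. They are then bounded on the source spaces of the chart. For each
$\theta\in U'$ and almost every $\lambda\in D$, the point $(\lambda,\theta)$
lies in a cell.

Let $u,v$ be expressions for $j=1,2$ at the \emph{same} $\sigma$, with nodes in
a cell. Marking the data of $v$ by primes, we define
\begin{equation}\label{eq:F}
F(u,v)=\br{Q_{aa}u_a,v_a}+\sum_{b\ne c}\br{Q_{bc}u_c,v_b}
+\sum_{b_i=b_k'}B_{b_i}(\lambda,\sigma_i,\sigma_k')(f_i,f_k').
\end{equation}
The first term converges because $u_a\in\cX_\eta$ and $v_a\in\cX_{-\eta}$. The
second converges by \eqref{eq:K}. For fixed sources and nodes, $F$ is analytic
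in $\lambda$. For real $\lambda$ it equals $\br{Qu,v}$.

\begin{lemma}\label{lem:cell}
Fix $\sigma\in U$, a cell $D_1\times U_1'$, and an open product neighbourhood
$U''\subset U_1'$ of a point $\theta^*$. Suppose that, for a set of
$\lambda\in D_1$ of positive length, $F$ vanishes on all pairs of solutions
with nodes in $U''$. Then, for almost every $\lambda\in D_1$, it vanishes on
all pairs of solutions with nodes in
$\{\theta\in U_1':\theta\preceq\theta^*\}$.
\end{lemma}

\begin{proof}
Take right inverses with nodes in $U''$. For arbitrary expressions put
\[
\Phi(u,v)=F(u-\cR_1P_1u,\ v-\cR_2P_2v).
\]
This is analytic on the connected set where both right inverses exist. If $u,v$
have nodes in $U''$, it vanishes on a set of positive length, hence
identically.

Fix a non-real $\lambda$ in that set, and $v$ with nodes in $U''$. The
functional $f\mapsto\Phi(G_1(\theta_b)f,v)$ is coherent in $\theta_b$. Indeed,
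it is a sum of terms involving $B_b(\lambda,\theta_b,\cdot)$, of fixed
functionals of $G_1(\theta_b)f\in\cD_2^*$, and of a fixed functional of $f$. By
Proposition~\ref{prop:uc} it vanishes for $\theta_b\preceq\theta_b^*$. Thus
$\Phi(u,v)=0$ for all $u$ with nodes $\preceq\theta^*$. Repeat the argument in
$v$. Real $\lambda$ follow by continuity, and $\Phi=F$ on solutions.
\end{proof}

\begin{lemma}\label{lem:van}
For each $\lambda_0\in\Lambda$ there is a chart at $(\lambda_0,\sigma_0)$ such
that, for every $\sigma\in U$ and every cell, $F$ vanishes on all pairs of
solutions for almost every $\lambda$.
\end{lemma}

\begin{proof}
Fix a chart and $\sigma\in U$. Call $(\lambda,\theta)$ \emph{null} if the
conclusion holds in some cell containing it. For fixed $\theta$, the $\lambda$
such that $(\lambda,\theta)$ lies in a cell form a connected open set. By
compatibility, two cells containing this point define the same $F$ on a smaller
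cell. So Lemma~\ref{lem:cell} shows that either all of these points are null or
none is. In the first case we call $\theta$ null.

The null $\theta$ form an open set. By Lemma~\ref{lem:cell}, applied in a cell
around $(\lambda,\theta)$, this set contains every $\theta$ that is a limit of
null points $\theta^n$ with $\theta\preceq\theta^n$. Following a path on which
each level is monotone, we see that if $\theta^*$ is null, then so is every
$\theta\preceq\theta^*$ in $U'$. If all $\theta\in U'$ are null, then the
conclusion holds in every cell: apply Lemma~\ref{lem:cell} at a
$\preceq$-maximal point of the cell.

Let $\lambda_0$ be real. Each $\theta\in U'$ lies in a cell meeting the real
axis. For real $\lambda$, expressions define functions of the form considered
in Proposition~\ref{prop:real}. That proposition and Lemma~\ref{lem:cell} show
that $\theta$ is null, for every $\sigma\in U$.

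Next suppose the lemma known at the points $\lambda$ just below $\lambda_0$,
and fix one of them. Then $\theta(\lambda,\sigma_0)$ is null for all $\sigma$
near $\sigma_0$. By the second line of \eqref{eq:mono}, all of $U'$ is null for
these $\sigma$. So the lemma holds at $\lambda_0$ after $U$ is shrunk. The set
of $\lambda_0$ for which it holds is open, and we conclude by ascending each
vertical line.
\end{proof}

Take a cell in such a chart. Let $\cR_1,\cR_2$ be right inverses with nodes in
the cell, defined on the product $D_2\times U_2$ of a smaller disc and box. By
the continuity of $\Phi$, the form $F$ vanishes on solutions at every point of
$D_2\times U_2$.

\begin{lemma}\label{lem:ext}
For each $\lambda\in D_2$ there is a unique bilinear form $\tilde F(u,v)$,
defined for expressions $u$ at $\sigma\in U_2$ and $v$ at $\sigma'\in U_2$ with
nodes in the cell, such that:
\begin{enumerate}
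\item $\tilde F=F$ when $\sigma=\sigma'$;
\item $\tilde F$ vanishes on pairs of solutions;
\item $d\tilde F(u(\sigma),v)=\tilde F(du(\sigma),v)$ whenever $u(\sigma)$ is a
family \eqref{eq:expr} with fixed nodes, $C^1$ sources and all $g_l=0$; and
likewise in the second variable.
\end{enumerate}
Moreover,
$B(\lambda,\sigma,\sigma')(f,f')=\tilde F(G_1(\sigma)f,G_2(\sigma')f')$ is a
pairing for the cluster $a$ on $D_2\times U_2$.
\end{lemma}

\begin{proof}
Put $\phi=P_1u$ and $\phi'=P_2v$. Then $u_0=u-\cR_1(\sigma)\phi$ and
$v_0=v-\cR_2(\sigma')\phi'$ are solutions. Since $P_j\cR_j=1$, the components
of $(d\cR_1)\phi$ and $(d\cR_2)\phi'$ are solutions too. By (ii) and (iii),
$\tilde F(u_0,\cR_2(\cdot)\phi')$ and $\tilde F(\cR_1(\cdot)\phi,v_0)$ are
constant. For the same reason, the differential of
$\tilde F(\cR_1(\sigma)\phi,\cR_2(\cdot)\phi')$ is the 1-form
\[
\vartheta=F(\cR_1\phi,(d\cR_2)\phi')
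\]
on $U_2$. So (i)--(iii) force
\begin{equation}\label{eq:ext}
\begin{split}
\tilde F(u,v)={}&F(u_0,\cR_2(\sigma)\phi')+F(\cR_1(\sigma')\phi,v_0)\\
&+F(\cR_1(\sigma)\phi,\cR_2(\sigma)\phi')+\int_\sigma^{\sigma'}\vartheta,
\end{split}
\end{equation}
which proves uniqueness.

For existence, the essential point is that $\vartheta$ is closed:
\[
d\vartheta=F\big((d\cR_1)\phi\wedge(d\cR_2)\phi'\big)=0,
\]
because $F$ vanishes on solutions. The first equality is meant in the sense of
Stokes' formula. With $Q_{aa}$ truncated, it is the usual identity for a
bounded bilinear form and two $C^1$ maps, and it passes to the limit. Thus
\eqref{eq:ext} is independent of the path.

Property (ii) is clear, and (i) follows from $F(u_0,v_0)=0$. For (iii),
differentiate \eqref{eq:ext} in $\sigma$. Since $F(u_0,(d\cR_2)\phi')=0$, the
first term contributes
\[
F(du-\cR_1d\phi,\cR_2\phi')-F((d\cR_1)\phi,\cR_2\phi').
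\]
With $\phi$ held fixed, the second line contributes
$F((d\cR_1)\phi,\cR_2\phi')$, which cancels the last term. The remaining terms
come from replacing $\phi$ by $d\phi=P_1du$. The total is $\tilde F(du,v)$. The
second line of \eqref{eq:ext} also equals
\[
F(\cR_1(\sigma')\phi,\cR_2(\sigma')\phi')
+\int_{\sigma'}^\sigma F((d\cR_1)\phi,\cR_2\phi'),
\]
so the argument in the second variable is symmetric.

It remains to check Definition~\ref{def:pair}. Boundedness, continuity and
analyticity follow from \eqref{eq:ext}. If $u=\partial_lG_1(\sigma)f$, then
$\phi=K_1u$, and \eqref{eq:ext} gives $|\tilde F(u,v)|\le C\|u\|_{\cX_\eta}$.
Together with (iii), this is coherence. The values at $\sigma=\sigma'$ are
correct by (i). For almost every real $\lambda$, the form $\br{Qu,v}$ satisfies
(i)--(iii), by Proposition~\ref{prop:real}. It therefore equals $\tilde F$ for
these $\lambda$, and by continuity for all real $\lambda\in D_2$.
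\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:pair}]
Shrink $D$ and $U$ in the charts of Lemma~\ref{lem:van} so that
$\theta(D\times U)\subset U'$. Take all the pairings that Lemma~\ref{lem:ext}
produces in these charts, together with those on subcritical boxes. By the
induction hypothesis and Lemma~\ref{lem:inv}, their domains have the required
covering property. We must prove compatibility. At subcritical points it
follows from the uniqueness noted earlier.

First consider two pairings defined at $(\lambda,\sigma)$ whose cells have a
common point $(\lambda,\theta)$. The two forms $F$ agree on a smaller cell.
Right inverses with nodes in that cell exist at $(\lambda',\sigma)$ for some
nearby $\lambda'$. By the uniqueness in Lemma~\ref{lem:ext}, the pairings agree
near $(\lambda',\sigma,\sigma)$. By analyticity they agree near
$(\lambda,\sigma,\sigma)$.

Now fix a chart and $\sigma\in U$. By the last paragraph, the cells meeting
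$D\times\{\theta\}$ define a single family $B^\theta$ of germs at the points
$(\lambda,\sigma,\sigma)$. It is analytic in $\lambda$ on an open set
containing almost every point of $D$. For $\theta'$ near $\theta$, one cell
serves for both. So $B^\theta$ and $B^{\theta'}$ agree somewhere, hence
wherever both are defined. As $U'$ is connected, any two of the $B^\theta$
agree almost everywhere, and so on their common domain.

Finally, if $(\lambda,\sigma)$ belongs to two charts, then
$\theta(\lambda,\sigma)$ lies in both sets $U'$. For this $\theta$ the two
families $B^\theta$ agree at almost every point near $\lambda$. By analyticity
the pairings from the two charts are compatible. This completes the induction.
\end{proof}

Lemma~\ref{lem:van} is now available at all levels below $E$. Its consequence
at the top of $\Lambda$ is what we need.

\begin{cor}\label{cor:T}
Let $\sigma\in\Theta_a$, where $E_\sigma>\ep_\alpha,\ep_{\alpha'}$ and
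$E_\sigma$ is not a threshold. In the setting of
Proposition~\ref{prop:large}, we have $\br{T_1h,h'}=\br{T_2h,h'}$ for all
exponential waves and all $\lambda$ with $\im\lambda>\tau_1$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:van} at a point $\lambda_0\in\Lambda$ with
$\im\lambda_0>\tau_1$, in a subcritical cell containing
$(\lambda_0,\theta(\lambda_0,\sigma))$. Let $\partial$ be the radial derivative
in $\sigma$, and put $G_j=G_j(\sigma,\theta(\lambda,\sigma))$. For sources
$f_j\in\cD_j$ in the cluster $a$, the expressions
\[
u_j=\big(1-G_j(1+K_jG_j)^{-1}K_j\big)\,\partial G_j(\sigma)f_j,\qquad j=1,2,
\]
are solutions with the same single node in each cluster $b\ne a$. Hence
$\br{Qu_1,u_2}=F(u_1,u_2)=0$ for almost every $\lambda$ near $\lambda_0$. By
\eqref{eq:dG},
\[
(1+G^0\cV_1)u_1=\partial G^0\,(1+\cV_1'G^0)^{-1}f_1,
\]
and there is a transposed formula for $u_2$. As $f_1$ varies, the right sides
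are dense in $(\partial G^0)\cY_\eta$. By \eqref{eq:dPi}, this space contains
all exponential waves $h$ in the channel $\alpha$. The same applies to $h'$.
Now \eqref{eq:Green} gives the assertion for almost every $\lambda$ near
$\lambda_0$, and the analyticity in Proposition~\ref{prop:large} gives the
rest.
\end{proof}

\section{Recovery of the interactions: proof of Theorems~\ref{thm:main} and
\ref{thm:main2}}\label{sec:inv}

Let $q$ be the difference of the functions $V_{\alpha\alpha'}$ for $H_1$ and
$H_2$. By \eqref{eq:trans}, $q=O(\br{w_a}^{-\mu})$. For a unit vector
$\nu\in X_a$ put
\[
q_\nu(y)=\int q(y+t\nu)\,dt=O(\br y^{1-\mu}),\qquad y\in\nu^\perp\subset X_a.
\]
Let $\max(\ep_\alpha,\ep_{\alpha'})<E'<E$, and put $r=\sqrt{E'-\ep_\alpha}$ and
$r'=\sqrt{E'-\ep_{\alpha'}}$. Apply Corollary~\ref{cor:T} with $E_\sigma=E'$
and let $\im\lambda\to\infty$. By Proposition~\ref{prop:large},
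$\int q_\nu h_0h_0'\,dy=0$ for all $g,g'$ in \eqref{eq:waves}, unless $E'$ is
one of the finitely many thresholds. Integrating in $E'$, we obtain
\begin{equation}\label{eq:final}
\int q_\nu(y)\int e^{i(r\omega+r'\omega')\cdot y}\,k(E',\omega,\omega')\,
dE'\,d\omega\,d\omega'\,dy=0
\end{equation}
for product functions $k\in C_c^\infty$. The trace theorem bounds
$\int|q_\nu h_0h_0'|$ by $C\|g\|_{L^2}\|g'\|_{L^2}$, locally uniformly in $E'$.
So an expansion in spherical harmonics gives \eqref{eq:final} for all
$k\in C_c^\infty$.

It follows that $\hat q_\nu$ vanishes near the image of every point at which
\[
(E',\omega,\omega')\mapsto r\omega+r'\omega'\in\nu^\perp
\]
is a submersion. Put $\varrho=|\ep_\alpha-\ep_{\alpha'}|^{1/2}$. The points
with $\omega'=\omega$ are of this kind, and their images fill
$\varrho<|\zeta|<R_\alpha+R_{\alpha'}$. If $\varrho>0$, so are the points with
$\omega'=-\omega$. Since $|r-r'|=\varrho^2/(r+r')$, their images fill
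$|R_\alpha-R_{\alpha'}|<|\zeta|<\varrho$.

There remains the set $|\zeta|=\varrho$. If $\varrho=0$, a part of $\hat q_\nu$
supported at the origin would correspond to a polynomial tending to zero, so it
vanishes. If $\varrho>0$ and $\dim X_a\ge3$, linearly independent
$\omega,\omega'$ give submersive points covering this sphere. If $\dim X_a=2$,
then $q_\nu\in L^1$, and $\hat q_\nu$ is continuous.

Now let $\chi\in C_c^\infty(X_a)$ be supported in the shell \eqref{eq:shell},
or in the full ball if $\ep_\alpha=\ep_{\alpha'}$. The function $\chi(D)q$ is
continuous and $O(\br{w_a}^{-\mu})$. Its integrals along lines parallel to
$\nu$ are given by $(\chi|_{\nu^\perp})(D)q_\nu=0$. Since $\mu>2$, its
restriction to any affine 2-plane is integrable, with vanishing Radon
transform. Hence $\chi(D)q=0$. This proves Theorem~\ref{thm:main2}.

Theorem~\ref{thm:main} follows by taking $\alpha'=\alpha$ and letting $E$
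increase to the upper endpoint of the original interval $I$.\qed

\end{document}
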